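# Finite models and formula width in the theory of concatenation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic FC of Freydenberger and Peterfreund restricts the theory of concatenation to the factors of one word. We show that existential formulas lose no expressive power under this restriction. Hence core spanners capture the whole existential theory of concatenation with regular constraints. We also prove the conjecture that the width hierarchy of FC is strict at every level. Finally, satisfiability is decidable for width one and undecidable for width two, and the minimal width of a formula is not computable.

## 1 Introduction

This paper examines the two restrictions that make the logic FC tractable: its finite universe, and a bound on the width of formulas. We determine what each of them costs.

**Logic on words.** The theory of concatenation $\mathsf C$ is first-order logic over $\Sigma^*$ with word equations as atoms. It is undecidable [13], while its existential fragment is decidable [10], even with regular constraints [15]. Freydenberger and Peterfreund [5] obtained FC by letting the variables range only over the factors of an input word. Later work developed games for FC [17] and characterized the regular languages that it defines [18]. To our knowledge, the questions from [5] that we answer here had remained open.

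**Spanners.** Core spanners [2] are a query language for information extraction. They can be translated into existential $\mathsf C$ with regular constraints [4], and they match a fragment of that logic in which all variables are confined to the document [3]. Theorem 5.9 of [5] identifies them with existential-positive FC with regular constraints. Whether the confinement matters is an open problem of [5, Section 6].

We show that it does not (Section 3). Quantifiers over arbitrary words, which may be much longer than the document, can be replaced with quantifiers over its factors.

**Width.** Model checking for sentences of width $k$ takes time $O(k|\varphi|n^{2k})$ on words of length $n$ [5, Theorem 4.2], so one would like to lower the width by rewriting. It is conjectured in [5] that width $k+1$ is more expressive than width $k$ for every $k$. That paper also proves satisfiability undecidable for width three. It leaves open widths one and two, and the question whether the width can be minimized. Section 4 proves the conjecture and settles these problems.

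## 2 Preliminaries

We fix a finite alphabet $\Sigma$ with distinct letters $\mathtt a,\mathtt b$. We write $v\sqsubseteq w$ if $v$ is a factor of $w$, and $\mathsf{Fac}(w)$ for the set of factors of $w$. A *pattern* is a word over terminals and variables.

**The logics.** The atoms of $\mathsf C$ are equations $\alpha\doteq\beta$ between patterns, and its quantifiers range over $\Sigma^*$. In $\mathsf{FC}$, every left side is a single variable. The *universe variable* $\mathfrak u$ holds the input word $w$, is never quantified, and does not count as free. All other variables range over $\mathsf{Fac}(w)$.

The extensions $\mathsf{C[REG]}$ and $\mathsf{FC[REG]}$ add constraints $x\mathbin{\dot\in}R$ for regular languages $R$. The prefix $\mathsf E$- denotes the existential fragment, where only atoms may be negated, and $\mathsf{EP}$- denotes the existential-positive fragment. A formula with no free variable other than $\mathfrak u$ defines the language of the values of $\mathfrak u$ that satisfy it.

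The *width* of a formula is the maximal number of free variables in a subformula. For a logic $\mathcal F$, we write $\mathcal F^k$ for its formulas of width at most $k$.

**Shorthands.** Let $\mathsf{occ}(\alpha):=\exists z\colon z\doteq\alpha$ for a new variable $z$. The formulas
$$A^+(x):=\exists y\colon(x\doteq\mathtt ay\land x\doteq y\mathtt a),\qquad A^*(x):=x\doteq\varepsilon\lor A^+(x)$$
have width two and express $x\in\mathtt a^+$ and $x\in\mathtt a^*$. We express $x\sqsubseteq z$ in width three by $\exists y\colon((\exists s\colon z\doteq ys)\land(\exists s\colon y\doteq sx))$.

For a given formula, $\mu\colon\Sigma^*\to M$ denotes a morphism into a finite monoid that recognizes all its constraints. Let $\omega:=|M|!$. Then $\mu(v^{t+\omega})=\mu(v^t)$ for all words $v$ and all $t\ge\omega$.

## 3 Finite models for the existential theory of concatenation

Existential-positive FC can be translated into existential-positive $\mathsf C$ by guarding every variable [5, Lemma 5.3], and the same guards work with constraints. Our first result is the converse.

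**Theorem 3.1.** *Given $\varphi\in\mathsf{E\text{-}C[REG]}$, we can compute $\psi\in\mathsf{EP\text{-}FC[REG]}$ such that $\sigma\models\varphi$ if and only if $\sigma\models\psi$, for every $\sigma$ that maps the free variables to factors of $\sigma(\mathfrak u)$. If $\varphi$ has no constraints, neither does $\psi$.*

**Example 3.2.** If $\varphi(x)$ defines a language, then $\exists x,y\colon(x\doteq\mathfrak uy\land\varphi(x))$ defines its set of prefixes. The witness $x$ usually lies outside $\mathsf{Fac}(w)$. Theorem 3.1 nevertheless yields a sentence that only inspects factors of $w$.

By [5, Theorem 5.9], $\mathsf{EP\text{-}FC[REG]}$ and core spanners can be converted into each other. This gives the following.

**Corollary 3.3.** *$\mathsf{EP\text{-}FC}$ and $\mathsf{E\text{-}C}$ define the same languages. Core spanners and $\mathsf{E\text{-}C[REG]}$ define the same languages, and the same relations on the factors of the document.*

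In particular, core spanner languages are closed under prefixes and under quotients with each other. Moreover, every language that is expressible by word equations with regular constraints is decidable in logarithmic space, since two pointers represent an FC-variable.

**Shortening solutions.** The proof rests on a property of word equations. A *system of size $n$* consists of at most $n$ variables and at most $n$ equations $x\doteq yz$ between them. A *base* is a finite set $F\supseteq\Sigma$ of words that is closed under factors. A solution $\tau$ *preserves* a solution $\sigma$ if $\mu(\tau(x))=\mu(\sigma(x))$ for all $x$, and $\tau(x)=\sigma(x)$ whenever $\sigma(x)\in F$.

**Theorem 3.4.** *Given $n$ and $\mu$, we can compute a number $K$ with the following property. For every base $F$, every solution of a system of size $n$ is preserved by a solution whose values all lie in $F^K$.*

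The point is that $K$ does not depend on $F$. The proof first bounds repetitions relative to those in $F$, adapting the classical bound on the exponent of periodicity [8, 10]. It then cuts the solution at the occurrences of a few marker words, which leaves a system of bounded size. Cutting solutions at positions determined by their context is an idea from [7, 11, 12].

**Limits.** Theorem 3.1 fails for full $\mathsf C$, which defines undecidable languages. Unless $\mathsf P=\mathsf{NP}$, the translation cannot run in polynomial time: the truth of $\mathsf{EP\text{-}C}$-sentences is NP-hard, whereas FC-sentences are evaluated on $\varepsilon$ in polynomial time. Similarly, there is no computable translation in the presence of length constraints, as Gambhir [6] showed that these make satisfiability undecidable.

## 4 The width of FC-formulas

### 4.1 Satisfiability

Proposition 4.5 of [5] shows undecidability for $\mathsf{FC}^3$. The exact boundary is one level lower.

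**Theorem 4.1.** *Satisfiability is decidable for $\mathsf{FC}^1$ and undecidable for $\mathsf{FC}^2$. It is even undecidable whether a sentence of $\mathsf{EP\text{-}FC}^2$ defines $\Sigma^*$.*

As in [5], the lower bound uses Conway's FRACTRAN [1]. For the upper bound, we fold the input into a fixed number of rows, which makes every $\mathsf{FC}^1$-language regular. This proves the following.

**Lemma 4.2.** *For every sentence $\varphi\in\mathsf{FC}^1$, the set $\{|w| : w\models\varphi\}$ is effectively ultimately periodic.*

### 4.2 The width hierarchy

For the rest of the paper, $\mathcal F$ is any of $\mathsf{FC}$, $\mathsf{EP\text{-}FC}$, $\mathsf{FC[REG]}$, and $\mathsf{EP\text{-}FC[REG]}$.

**Theorem 4.3.** *For every $k\ge0$, some language is definable in $\mathcal F^{k+1}$ but not in $\mathcal F^k$.*

We follow the strategy for ordered graphs in [14]. There, Rossman's circuit lower bound for cliques shows that the variable hierarchy is infinite, and an argument of Immerman shows that no level can be skipped.

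The second step does not transfer directly. Marking a position of a word creates new factors, and our atoms contain arbitrary patterns. The next lemma shows that a suitable mark still costs only one variable. Let
$$\langle n_1,\dots,n_r\rangle:=\mathtt b\mathtt a^{n_1}\mathtt b\cdots\mathtt a^{n_r}\mathtt b.$$

**Lemma 4.4.** *Let $k\ge2$ and $i\ge1$. For every sentence $\varphi\in\mathcal F^k$, there is $\varphi'(p)\in\mathcal F^{k+1}$ with the following property. Let $w=w_1\langle i\rangle w_2$ and $w'=w_1\langle n\rangle w_2$ with $n>i$, where $w$ contains $\langle i\rangle$ exactly once and does not contain $\langle n\rangle$. Then $w\models\varphi$ if and only if $w'$ satisfies $\varphi'$ with $p=\mathtt a^{n-i}$.*

### 4.3 Static optimization

Theorem 4.7 of [5] rules out minimizing the length of formulas within $\mathsf{EP\text{-}FC}^4$. Theorem 4.1 lowers this to $\mathsf{EP\text{-}FC}^2$: up to renaming, only finitely many shortest sentences define $\Sigma^*$, so a minimizer would decide universality. The corresponding question for the width is also undecidable.

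**Theorem 4.5.** *Fix $k\ge1$. It is undecidable whether a given sentence of $\mathsf{FC}^{k+1}$ is equivalent to a sentence of $\mathsf{FC}^k$. The same holds if the given sentence is from $\mathsf{EP\text{-}FC}$, with unrestricted width.*

## 5 Conclusions and future work

For existential formulas, the finite universe of FC preserves the expressive power of the theory of concatenation. In contrast, every bound on the width loses languages, and we cannot decide which formulas are affected.

### Future work

**Succinctness.** We have not optimized the size of $\psi$ in Theorem 3.1. For $F=\Sigma\cup\{\varepsilon\}$, the number $K$ bounds the length of shortest solutions of word equations. Its growth is therefore tied to the conjecture from [12] that this length is at most exponential.

**Separating languages.** For $k\ge2$, our proof finds a separating sentence in a finite list without identifying it. It also does not show $\mathsf{EP\text{-}FC}^{k+1}\not\subseteq\mathsf{FC}^k$ for these $k$.

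**Constraints.** We leave open whether satisfiability is decidable for $\mathsf{FC[REG]}^1$.

## A Appendix for Section 3

### A.1 Proof of Theorem 3.4

Fix a base $F$, a system of size $n$, and a solution $\sigma$. Among the solutions that preserve $\sigma$, choose $\tau$ with minimal total length.

Call a word *$F$-periodic* if it is a factor of a power of some word in $F$. The $F$-periodic words are closed under factors, and so is each $F^j$. Let $D:=4^{3n+1}$ and $L:=16D\omega+2$.

**Lemma A.1.** *Every $F$-periodic factor of a value of $\tau$ lies in $F^L$.*

*Proof.* Let $v\ne\varepsilon$ be such a factor, and let it occur in a power of $p\in F$. We may assume that $p$ is primitive. Let $e\ge1$ be maximal with $p^e\in F$.

Every primitive word has an unbordered conjugate, for example its Lyndon conjugate [9]. Let $q$ be one for $p$. Then distinct occurrences of $q$ never overlap, and $q^{e+2}\notin F$ because it contains $p^{e+1}$. A *run* is a maximal sequence $q^t$ of adjacent occurrences. Let $t^*$ be the largest exponent of a run in a value of $\tau$, or $0$ if there is no run.

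**The equations.** Consider an equation $x\doteq yz$. The number $\delta$ of occurrences of $q$ that cross the boundary in $\tau(y)\tau(z)$ is $0$ or $1$. Write
$$\tau(y)=y'q^sq_1,\qquad\tau(z)=q_2q^{s'}z',$$
where $q_1q_2=q^\delta$ is the crossing occurrence, if any, and $s,s'\ge0$ are maximal. Then $\tau(x)=y'q^tz'$ with $t=s+s'+\delta$. All runs other than the three displayed ones lie in $y'$ or $z'$.

Let $T$ consist of $t^*$ and the numbers $s,s',t$ of all equations. Then $|T|\le3n+1$.

**Shortening the runs.** Assume $t^*\ge16D\omega e$. By Dirichlet's theorem on simultaneous approximation, there are integers $1\le N\le D$ and $\gamma_t\ge0$ with
$$|Nt/t^*-\gamma_t|\le1/4\qquad\text{for all }t\in T.$$
Set $\gamma_t:=0$ for $t\notin T$. We have $\gamma_0=0$ and $\gamma_{t^*}=N$. For every equation,
$$|\gamma_t-\gamma_s-\gamma_{s'}|\le3/4+N/t^*<1,$$
so $\gamma_t=\gamma_s+\gamma_{s'}$. Moreover, $\gamma_t\ge1$ implies $Nt/t^*\ge\gamma_t/2$, and therefore $t\ge8\omega e\gamma_t$.

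In all values of $\tau$, replace every run $q^t$ with $q^{t-\omega\gamma_t}$. The equations still hold, since $\gamma_t=\gamma_s+\gamma_{s'}$. Every changed exponent remains at least $\omega$, so the images under $\mu$ stay the same. Words in $F$ have only runs with $t\le e+1<8e$, so they do not change. We have obtained a shorter solution that preserves $\sigma$, a contradiction.

Thus $t^*<16D\omega e$. As $v$ does not contain $q^{t^*+1}$, we have $|v|<(t^*+2)|p|$. Hence $v\sqsubseteq p^{t^*+3}\sqsubseteq(p^e)^L$. ∎

Call a word *critical* if it is not $F$-periodic but all its proper factors are. A word is $F$-periodic if and only if it has no critical factor. Two distinct occurrences of critical words are never nested.

**Lemma A.2.** *At most two occurrences of a critical word $m$ cross a given boundary between two letters.*

*Proof.* Three such occurrences would give $m$ a period $d$ with $2d<|m|$. Let $m'$ be $m$ without its last letter. Then $|m'|\ge2d$, and $m'$ is a factor of a power of some nonempty $p\in F$.

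If $|p|>d$, then $m'$ contains a factor $r$ of $p$ with $|r|=d$. So $m$ is a factor of a power of $r\in F$.

If $|p|\le d$, let $j:=|m|$. Using the periods $d$, $|p|$, and $d$ in turn, we get
$$m[j]=m[j-d]=m[j-d-|p|]=m[j-|p|].$$
So $m$ is a factor of a power of $p$. Both cases contradict that $m$ is critical. ∎

*Proof of Theorem 3.4.* Call a variable $x$ *short* if $\tau(x)$ is $F$-periodic, and *long* otherwise. The values of short variables lie in $F^L$ by Lemma A.1.

**Cutting.** For each long $x$, declare the leftmost and the rightmost critical factor of $\tau(x)$ to be *markers*. There are at most $2n$ markers. Cut the value of every long variable at the start of every occurrence of every marker:
$$\tau(x)=h_x\,v_1\cdots v_r\,t_x\qquad(r\ge0).$$
Here $h_x$ precedes the first cut and $t_x$ follows the last. The word $h_x$ has no critical factor, and neither has $t_x$ without its first letter. Lemma A.1 gives $h_x\in F^L$ and $t_x\in F^{L+1}$.

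Introduce a letter $[v]$ for each nonempty word $v$, and let $\pi$ be the morphism with $\pi([v])=v$. Put $\xi_x:=[v_1]\cdots[v_r]$.

**The reduced system.** Consider an equation $x\doteq yz$. If $x$ is short, so are $y$ and $z$. If $x$ is long, its cuts are those of $\tau(y)$, those of $\tau(z)$, and those from markers that cross the boundary. By Lemma A.2, there are at most $4n$ cuts of the third kind. They come after all cuts of $\tau(y)$, since markers are never nested, and before all cuts of $\tau(z)$.

Hence there is a word $G$ of at most $4n+1$ new letters for which the applicable row of the following table holds.

| $y$ | $z$ | reduced equation | identities in $\Sigma^*$ |
|---|---|---|---|
| long | long | $\xi_x=\xi_yG\xi_z$ | $h_x=h_y$, $\ t_yh_z=\pi(G)$, $\ t_x=t_z$ |
| long | short | $\xi_x=\xi_yG$ | $h_x=h_y$, $\ t_y\tau(z)=\pi(G)t_x$ |
| short | long | $\xi_x=G\xi_z$ | $\tau(y)h_z=h_x\pi(G)$, $\ t_x=t_z$ |
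| short | short | $\xi_x=G$ | $\tau(y)\tau(z)=h_x\pi(G)t_x$ |

The identities show that $\pi(G)\in F^{2L+1}$. Let $\Gamma$ consist of the letters of all these words $G$ and the letters $[a]$ for $a\in\Sigma$. Then $|\Gamma|\le n(4n+1)+|\Sigma|$ and $\pi(\Gamma)\subseteq F^{2L+1}$.

Now regard the $\xi_x$ as unknowns and the words $G$ as constants. Constrain each $\mu(\pi(\xi_x))$ to keep its present value. This system has a solution over $\Gamma$: in the present solution, replace every letter $[a_1\cdots a_l]\notin\Gamma$ with $[a_1]\cdots[a_l]$.

**The new solution.** A reduced system is described by its equations, its constraints, and the map $\mu\circ\pi$ on $\Gamma$. Up to renaming, there are only finitely many such descriptions for given $n$ and $\mu$. So there is a number $B$, depending only on $n$ and $\mu$, such that every solvable one has a solution with values of length at most $B$. We can compute $B$ because satisfiability of word equations with regular constraints is decidable [15].

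Take such a solution $(\xi'_x)$. Let $\tau'(x):=h_x\pi(\xi'_x)t_x$ for long $x$, and $\tau'(x):=\tau(x)$ for short $x$. In each row of the table, the reduced equation and the identities imply $\tau'(x)=\tau'(y)\tau'(z)$.

The images under $\mu$ are unchanged, and variables with values in $F$ are short. So $\tau'$ preserves $\sigma$. Its values lie in $F^K$ for $K:=(2L+1)(B+1)$. ∎

### A.2 Proof of Theorem 3.1

**Normal form.** Replace negated constraints with constraints for the complement. Replace each $\neg\,\alpha\doteq\beta$ with
$$\exists z,s,s'\colon\Bigl(\bigvee_{a\in\Sigma}(\alpha\doteq\beta as\lor\beta\doteq\alpha as)\lor\bigvee_{a\ne b}(\alpha\doteq zas\land\beta\doteq zbs')\Bigr).$$
After introducing further variables, $\varphi$ is a disjunction of formulas $\exists\vec y\colon\chi$. Here $\chi$ is a conjunction of constraints, equations $x\doteq yz$, and equations $x\doteq a$ with $a\in\Sigma\cup\{\varepsilon\}$. We treat each disjunct separately.

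**Bounding the witnesses.** Apply Theorem 3.4 to the equations $x\doteq yz$ of $\chi$, with $F:=\mathsf{Fac}(w)\cup\Sigma$. The values of $\mathfrak u$, of the free variables, and of the variables in equations $x\doteq a$ lie in $F$, and are therefore preserved. So if there are witnesses for $\vec y$, there are witnesses in $F^K$, where $K$ does not depend on $w$.

Replace each variable of $\vec y$ with a pattern of length $K$ whose symbols are terminals or new variables. Quantify the new variables existentially over $\mathsf{Fac}(w)$, and take the disjunction over all choices of patterns, up to renaming. The result is equivalent to $\exists\vec y\colon\chi$. It remains to express its atoms in FC.

**Constraints.** A constraint on a pattern is a finite disjunction over the possible $\mu$-images of its variables. Each disjunct is a conjunction of constraints $z\mathbin{\dot\in}\mu^{-1}(g)$.

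**Equations.** We define $E(\alpha,\beta)\in\mathsf{EP\text{-}FC}$, which expresses $\alpha=\beta$ for variables in $\mathsf{Fac}(w)$, by induction on $|\alpha|+|\beta|$. We use $\mathfrak u\doteq\mathfrak u$ for true and $\mathfrak u\doteq\mathtt a\mathfrak u$ for false.

- If one side is empty, the other must contain no terminal, and all its variables must equal $\varepsilon$.
- If both sides start with terminals, cancel them if they agree, and return false otherwise.
- Otherwise, by symmetry, $\alpha=x\alpha'$ and $\beta=s\beta'$ for a variable $x$ and a symbol $s$. Let
$$E(\alpha,\beta):=\bigl(\exists z\colon x\doteq sz\land E(z\alpha',\beta')\bigr)\lor E'.$$
If $s$ is a variable, then $E':=\exists z\colon(s\doteq xz\land E(\alpha',z\beta'))$. If $s$ is a terminal, then $E':=x\doteq\varepsilon\land E(\alpha',\beta)$.

The last case distinguishes which of the two first symbols has the longer value. The new variable $z$ stands for a suffix of a factor of $w$, so it lies in the universe. ∎

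## B Appendix for Section 4

Throughout, we first remove all quantifiers that bind no occurrence of their variable.

### B.1 Proof of Lemma 4.2

**Sentences of width one.** In a sentence of $\mathsf{FC[REG]}^1$, every quantified subformula is itself a sentence. Hence the whole sentence is a Boolean combination of atoms that mention only $\mathfrak u$ and of sentences $\exists x\colon\chi$, where $\chi$ is a conjunction of literals in $x$ and $\mathfrak u$.

Let $H\ge2$ exceed the length of every pattern, and consider words with $|w|>H(H+2)$. An *anchor* is an equation $\mathfrak u\doteq\alpha$ where $\alpha$ contains $x$ but not $\mathfrak u$. Comparing lengths shows that, on these words, every equation is always true, always false, equivalent to some $x\doteq v$ with $|v|<H$, or equivalent to an anchor.

An anchor with $r$ occurrences of $x$ and $c$ terminals has at most one solution. Its length is $(|w|-c)/r>H$.

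**Folding.** Now assume that there are no constraints. Let $N:=H!$ and write $|w|=Nt+\rho$ with $H\le\rho<H+N$. Fix $\rho$. We assume that $t\ge H+N$ and $|w|>H(H+2)$, since the finitely many other words can be checked directly.

Write $w$ row by row into $N+1$ rows of length $t$, filling the last row with blanks. The sequence of columns is a word of length $t$, the *picture* of $w$. The set of pictures is regular.

In monadic second-order logic (MSO) over the picture, a position of $w$ is a column together with one of $N+1$ rows. We can define the letters, the order, and the maps $q\mapsto q+1$ and $q\mapsto q+t$. Thus we can define $q\mapsto q+at+b$ for all fixed $a,b\ge0$. We claim that each $\exists x\colon\chi$ is MSO-definable on pictures.

Suppose that $\chi$ has no positive anchor. If it has a positive literal $x\doteq v$, then the sentence is false or states $v\sqsubseteq w$. If not, the prefix of $w$ of length $H$ is a witness.

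Suppose that $\chi$ has a positive anchor with $r$ occurrences of $x$ and $c$ terminals, of which $c_0$ precede the first $x$. It has no solution unless $r$ divides $\rho-c$. In that case, the only candidate is the factor that follows the first $c_0$ letters of $w$ and has length
$$\lambda=(N/r)\,t+(\rho-c)/r.$$
This candidate satisfies no equation $x\doteq v$. It solves an anchor $\mathfrak u\doteq\beta$ if and only if three conditions hold.

1. The lengths agree. This is a linear equation in $t$, so it holds for all $t$ or for at most one.
2. Each terminal of $\beta$ occurs at the corresponding position of $w$.
3. For each occurrence of $x$ in $\beta$, preceded by $i$ variables and $j$ terminals, $w[q+c_0]=w[q+i\lambda+j]$ holds for all $1\le q\le\lambda$.

All offsets have the form $at+b$ with $a,b\ge0$, which proves the claim.

MSO-definable languages are effectively regular (see [16]). So, for each $\rho$, the pictures of the models of $\varphi$ form an effectively regular language. Its set of lengths is effectively ultimately periodic. ∎

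### B.2 Proof of Theorem 4.1

Decidability for $\mathsf{FC}^1$ follows from Lemma 4.2, after quantifying the free variable if there is one.

**Programs.** A FRACTRAN program $P$ is a list of reduced fractions $c_1/d_1,\dots,c_r/d_r$. Rule $i$ *applies* to $n\ge1$ if $i$ is minimal with $d_i\mid n$, and it then maps $n$ to $nc_i/d_i$. Which rule applies depends only on $n$ modulo $D:=d_1\cdots d_r$. The program halts when no rule applies. It is undecidable whether $P$ halts on a given input $n_0$ [1].

We encode an initial segment $n_0,\dots,n_t$ of the run, using rules $i_1,\dots,i_t$, as
$$\mathtt b\,\mathtt a^{n_0}\,\mathtt b^{i_1}\mathtt a^{n_1}\cdots\mathtt b^{i_t}\mathtt a^{n_t}\,\mathtt b.$$

**Errors.** Let $\mathsf{Err}$ be the disjunction of the following sentences, for all $1\le i\le r$.

1. The input contains a letter other than $\mathtt a,\mathtt b$, or contains $\mathtt b^{r+1}$, or does not start with $\mathtt b\mathtt a^{n_0}\mathtt b$, or does not end with $\mathtt{ab}$. This is expressible in $\mathsf{EP\text{-}FC}^1$ by listing the wrong prefixes, the wrong suffixes, and the words that are too short.
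2. $\exists x\colon A^*(x)\land\mathsf{occ}(\mathtt bx^D\mathtt a^\rho\mathtt b^i\mathtt a)$, for each $1\le\rho\le D$ to which rule $i$ does not apply.
3. $\exists x\colon A^+(x)\land\mathsf{occ}(\mathtt bx^{d_i}\mathtt b^ix^{c_i}\mathtt a)$.
4. $\exists x\colon A^*(x)\land\mathsf{occ}(x^{d_i}\mathtt a\mathtt b^ix^{c_i}\mathtt a^\rho\mathtt b)$, for each $0\le\rho<c_i$. For $\rho=0$, we use $A^+$ instead of $A^*$.

If there is no error of type 1 or 2, the input has the displayed shape, and each step from $n$ to $n'$ names the rule $i$ that applies to $n$. Write $n=d_is$. Type 3 detects this step exactly if $n'>c_is$. Type 4 detects it exactly if $n>d_i\lfloor n'/c_i\rfloor$, that is, if $n'<c_is$. So the words that violate $\mathsf{Err}$ are exactly the encodings of initial segments of the run.

Obtain $\mathsf{Err}'$ by adding the disjuncts
$$\exists x\colon\bigl(A^*(x)\land\exists y\colon\mathfrak u\doteq y\mathtt bx^D\mathtt a^\rho\mathtt b\bigr)$$
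for all $1\le\rho\le D$ to which some rule applies. A word violates $\mathsf{Err}'$ if and only if it encodes the complete halting run.

Both sentences belong to $\mathsf{EP\text{-}FC}^2$. The program halts if and only if $\mathsf{Err}'$ does not define $\Sigma^*$, that is, if and only if $\neg\mathsf{Err}'$ is satisfiable. ∎

### B.3 Proof of Lemma 4.4

**Representing factors.** For $v\in\Sigma^*$, let $\#v$ be the number of occurrences of $\langle i\rangle$ in $v$. Obtain $f(v)$ by inserting $\mathtt a^{n-i}$ into the run of $\mathtt a$'s of each such occurrence. Then $f(w)=w'$, and $\langle n\rangle$ occurs exactly once in $w'$.

The factors $v$ of $w$ with $\#v=0$ are the factors of $w_1\mathtt b\mathtt a^i$ and of $\mathtt a^i\mathtt bw_2$. They are fixed by $f$. The other factors of $w$ are mapped onto the factors of $w'$ that contain $\langle n\rangle$. On $w'$, these two parts of $f(\mathsf{Fac}(w))$ are disjoint, and they are defined by
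$$\begin{aligned}
M_0(x,p):={}&\exists z\colon\Bigl(x\sqsubseteq z\land\exists s\colon\bigl((z\doteq s\mathtt b\mathtt a^i\land\exists t\colon\mathfrak u\doteq s\mathtt b\mathtt a^ip\mathtt bt)\\
&\hspace{8.5em}\lor(z\doteq\mathtt a^i\mathtt bs\land\exists t\colon\mathfrak u\doteq t\mathtt b\mathtt a^ip\mathtt bs)\bigr)\Bigr),\\
M_1(x,p):={}&\exists z\colon(z\doteq\mathtt b\mathtt a^ip\mathtt b\land z\sqsubseteq x).
\end{aligned}$$
Both formulas have width three. We also need the following property:

$(*)$ If $v\sqsubseteq w$, $\#v'=\#v$, and $f(v')=f(v)$, then $v'=v$.

This is clear for $\#v=0$. Otherwise $v=s\langle i\rangle t$ and $v'=s'\langle i\rangle t'$, where $s\langle n\rangle t=s'\langle n\rangle t'$ is a factor of $w'$. As $\langle n\rangle$ occurs only once in $w'$, we get $s=s'$ and $t=t'$.

**Types.** The *type* of $v\sqsubseteq w$ consists of $\#v$, its first $i+1$ letters, and its last $i+1$ letters. If $|v|\le i$, the type is $v$ itself. The map $f$ changes neither the first nor the last $i+1$ letters. So, for each of the finitely many types, a formula of $\mathsf{EP\text{-}FC}^3$ in $x$ and $p$ tests whether $x\in f(\mathsf{Fac}(w))$ represents a factor of that type. It combines $M_0$ or $M_1$ with equations for the prefix and suffix.

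**Equations.** Consider an atom $y\doteq\alpha_1\cdots\alpha_l$ and a substitution $\sigma$ into $\mathsf{Fac}(w)$ with $\sigma(\mathfrak u)=w$. Write $\alpha=\alpha_1\cdots\alpha_l$.

Call $j$ *crossed* if an occurrence of $\langle i\rangle$ in $\sigma(\alpha)$ starts inside $\sigma(\alpha_j)$ and ends after it. There is at most one such occurrence for each $j$, because two occurrences overlap in at most one letter. As $|\langle i\rangle|=i+2$, the types of the variables, including $\mathfrak u$, determine the crossed indices. Hence they also determine $\#\sigma(\alpha)$.

Obtain $\hat\alpha$ by inserting $p$ after $\alpha_j$ for every crossed $j$. Let $\sigma'$ map each variable $x$ to $f(\sigma(x))$, and $p$ to $\mathtt a^{n-i}$. Every boundary strictly inside $\langle i\rangle$ touches its run of $\mathtt a$'s. Therefore
$$\sigma'(\hat\alpha)=f(\sigma(\alpha)).$$

We translate the atom into a disjunction over all assignments of types to its variables that give $\#\sigma(y)=\#\sigma(\alpha)$. Each disjunct tests these types and states $y\doteq\hat\alpha$. By $(*)$, $\sigma$ satisfies the atom if and only if $\sigma'$ satisfies the translation.

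**Constraints.** We translate $x\mathbin{\dot\in}R$ into the disjunction of $M_0(x,p)\land x\mathbin{\dot\in}R$ and the formulas
$$\exists y\colon\Bigl(\exists s\colon\bigl(y\doteq s\mathtt b\mathtt a^ip\mathtt b\land s\mathbin{\dot\in}\mu^{-1}(g)\bigr)\land\exists t\colon\bigl(x\doteq yt\land t\mathbin{\dot\in}\mu^{-1}(g')\bigr)\Bigr)$$
for all $g,g'\in M$ with $g\,\mu(\langle i\rangle)\,g'\in\mu(R)$. These have width three.

**Connectives and quantifiers.** We keep the connectives and restrict each quantifier to $M_0\lor M_1$. Correctness follows by induction.

Every subformula of the result either belongs to a helper formula of width three, or has only $p$ and the free variables of a subformula of $\varphi$ as its free variables. So the width is at most $\max(3,k+1)=k+1$. Existential-positive formulas remain existential-positive, and constraints are used only if $\varphi$ has some. ∎

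### B.4 Proof of Theorem 4.3

**Width zero.** $\mathsf{FC[REG]}^0$ defines only regular languages, whereas $\exists x\colon\mathfrak u\doteq xx$ defines a non-regular language.

**Width one.** Consider the $\mathsf{EP\text{-}FC}^2$-sentence $\exists x\colon A^+(x)\land\mathsf{occ}(\mathtt bx\mathtt bx\mathtt b)$. Let $\psi\in\mathsf{FC[REG]}^1$, with $H$ as in Appendix B.1. For $c:=2H\omega$ and sufficiently large $s$, put
$$v_1:=\langle c,c\rangle,\qquad v_2:=\langle c,2c\rangle,\qquad w_j:=\mathtt a^Hv_j\mathtt a^s.$$
Our sentence holds on $w_1$ but not on $w_2$. We show that $\psi$ cannot distinguish these words. Note that $\mu(v_1)=\mu(v_2)$.

An anchor with at least two occurrences of $x$ has no solution on either word: the first occurrence would contain $\mathtt b$, and the second would not. A solution of an anchor with one occurrence of $x$ contains all of $v_j$.

The factors $\mathtt a^lv_1\mathtt a^{l'}$ of $w_1$ and $\mathtt a^lv_2\mathtt a^{l'}$ of $w_2$ satisfy the same atoms. All other factors solve no anchor. Each of these is a factor of the other word too, or becomes one when we change one run of $\mathtt a$'s by a multiple of $\omega$, with both lengths above $c-\omega$. Such a change affects neither the constraints nor the equations $x\doteq v$.

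So both words realize the same combinations of atoms, and they agree on $\psi$.

**Encoding graphs.** From now on, let $k\ge2$ and $m:=24(k+2)$. A *block* of a word is a number $n\ge1$ such that $\langle n\rangle$ occurs in it. A *padding* is a word over $\{\mathtt a,\mathtt b\}$ that starts and ends with $\mathtt b$ and whose blocks all exceed $m+1$.

For $0\le i\le m$, we define a problem $\Pi_i$. Take a simple graph in which every vertex $v$ has a *name* $\nu_v$ and a *label* $\lambda_v$. All these numbers are distinct. The numbers $1,\dots,i$ are labels, and all names and all other labels exceed $m+1$. An *instance* is a concatenation, in any order, of

- one word $\langle m+1,\lambda_v,\nu_v\rangle$ for each vertex $v$,
- one word $\langle\nu_v,\nu_{v'}\rangle$ for each ordered pair of adjacent vertices, and
- any number of paddings whose blocks are neither names nor labels.

The instance is *positive* if some $m$-clique contains the vertices with labels $1,\dots,i$. Neighbouring parts meet in $\mathtt{bb}$, so each factor $\langle s,t\rangle$ with $s,t\ge1$ lies within one part.

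For a padding $g$, a *$g$-instance* is an instance in which one of the paddings contains $g$. We call $\Pi_i$ *$l$-solvable* if, for some $g$, some sentence of $\mathcal F^l$ is correct on all $g$-instances.

**Claim 1.** *$\Pi_m$ is 3-solvable.*

Take the conjunction, over all distinct $j,j'\in\{1,\dots,m\}$, of
$$\exists x,y\colon A^+(x)\land A^+(y)\land\mathsf{occ}(\mathtt b\mathtt a^j\mathtt bx\mathtt b)\land\mathsf{occ}(\mathtt b\mathtt a^{j'}\mathtt by\mathtt b)\land\mathsf{occ}(\mathtt bx\mathtt by\mathtt b).$$
This states that the vertices with labels $j$ and $j'$ are adjacent.

**Claim 2.** *If $i\ge1$, $l\ge2$, and $\Pi_i$ is $l$-solvable, then $\Pi_{i-1}$ is $(l+1)$-solvable, with the same $g$.*

Let $\varphi$ solve $\Pi_i$, take $\varphi'$ from Lemma 4.4, and consider
$$\exists p\colon A^+(p)\land\mathsf{occ}(\mathtt b\mathtt a^{m+1}\mathtt b\mathtt a^ip\mathtt b)\land\varphi'(p).$$
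On a $g$-instance $w'$ of $\Pi_{i-1}$, the first two conjuncts state that $n:=i+|p|$ is a label other than $1,\dots,i-1$. Changing this label to $i$ gives a $g$-instance $w$ of $\Pi_i$, and the pair $w,w'$ meets the conditions of Lemma 4.4. Finally, $w'$ is positive if and only if one of these $w$ is positive.

**Claim 3.** *For every padding $g$, no sentence of $\mathsf{FC[REG]}^k$ is correct on all $g$-instances of $\Pi_0$. This remains true for the instances that start with $g$ and have no further block between $m+2$ and $|g|$.*

Rossman [14] proved that, for fixed $m$, no family of constant-depth Boolean circuits with unbounded fan-in and size $O(N^{m/4})$ decides whether an $N$-vertex graph has an $m$-clique. Assume that $\psi$ contradicts the claim. Let $c$ be a multiple of its $\omega$ with $c>|g|+m+1$.

For a graph $G$ on $\{1,\dots,N\}$, let
$$w_G:=g\cdot\prod_v\langle m+1,3cv+1,3cv\rangle\cdot\prod_{v\ne v'}R_{vv'},$$
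where the products are taken in a fixed order. Here $R_{vv'}:=\langle3cv,3cv'\rangle$ if $v$ and $v'$ are adjacent. Otherwise, $R_{vv'}$ is the padding $\langle3cv+c,3cv'-c\rangle$. Then $w_G$ is an instance of the required kind.

Both choices for $R_{vv'}$ have the same length and the same image under $\mu$. So the length $\ell=O(N^3)$ of $w_G$ does not depend on $G$. Each letter depends on at most one edge bit. The $\mu$-image of the factor in a fixed interval depends on at most two edge bits, namely those for the parts that contain its ends.

Represent the value of each variable by an interval. Build a gate for every subformula of $\psi$ and every assignment of intervals to its free variables. There are $O(\ell^{2k})$ such gates.

- A quantifier has fan-in $O(\ell^2)$.
- An equation is false if the lengths differ. Otherwise it is a conjunction of at most $\ell$ comparisons, each depending on at most two bits.
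- A constraint depends on at most two bits.

This circuit has constant depth and size $O(\ell^{2k+2})=O(N^{6k+6})$. It decides whether $G$ has an $m$-clique, which contradicts Rossman's theorem.

**Combining the claims.** By Claim 3, there is a largest $i$ such that $\Pi_i$ is not $k$-solvable. This $\Pi_i$ is $(k+1)$-solvable, by Claim 1 if $i=m$ and by Claim 2 otherwise. Let $\varphi_k\in\mathcal F^{k+1}$ and the padding $g$ witness this. We obtain the following strengthening of the theorem:

$(**)$ For every padding $g'$, no sentence of $\mathcal F^k$ agrees with $\varphi_k$ on all words that contain $g'$.

Indeed, such a sentence would be correct on all $gg'$-instances of $\Pi_i$. ∎

### B.5 Proof of Theorem 4.5

We reduce from the halting problem and use the sentences from Appendix B.2. Fix a prime that divides no $d_i$. Multiplying the input or the numerators by powers of this prime does not change which rules apply.

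**The case $k=1$.** Multiply every numerator by the prime, so that $n_t\ge2^t$. If the program halts, then $\mathsf{Err}$ defines a co-finite language, which is definable in $\mathsf{FC}^0$.

If it does not halt, the lengths of the models of $\neg\mathsf{Err}$ form an infinite set with unbounded gaps. By Lemma 4.2, neither $\neg\mathsf{Err}$ nor $\mathsf{Err}$ is equivalent to a sentence of $\mathsf{FC}^1$. As $\mathsf{Err}\in\mathsf{EP\text{-}FC}^2$, this proves both statements for $k=1$.

**The case $k\ge2$.** Take $m$ from Appendix B.4. Multiply $n_0$ by a power of the prime so that all numbers in the run exceed $m+2$. If the program $P$ halts, the encoding $g_P$ of its run is a padding.

Obtain $\mathsf{Err}'(v)$ from $\mathsf{Err}'$ by replacing $\mathfrak u$ with a new variable $v$ and restricting all quantifiers to factors of $v$. This formula is existential-positive and has width three.

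For the first statement, take $\varphi_k$ for $\mathcal F=\mathsf{FC}$ and consider
$$\varphi_k\land\exists v\colon\neg\mathsf{Err}'(v)\ \in\ \mathsf{FC}^{k+1}.$$
If $P$ does not halt, this sentence is unsatisfiable, and hence equivalent to one of width zero. If $P$ halts, it agrees with $\varphi_k$ on all words that contain $g_P$. By $(**)$, it then has no equivalent in $\mathsf{FC}^k$.

For the second statement, the constructions in Claims 1 and 2 yield a sentence $\kappa\in\mathsf{EP\text{-}FC}$ that is correct on all instances of $\Pi_0$. Consider
$$\exists v,s\colon\bigl(\mathfrak u\doteq v\langle m+2\rangle s\land(\mathsf{Err}'(v)\lor\kappa)\bigr).$$
If $P$ does not halt, this is equivalent to $\mathsf{occ}(\langle m+2\rangle)\in\mathsf{FC}^1$.

If $P$ halts, let $g:=g_P\langle m+2\rangle$. In the instances from the second part of Claim 3, the factor $\langle m+2\rangle$ occurs exactly once, which forces $v=g_P$. On these instances, the sentence agrees with $\kappa$. By Claim 3, it has no equivalent in $\mathsf{FC}^k$. ∎
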